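# Optimal sliding-window moments from sketches stored modulo the scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Swartworth and Woodruff showed that for $1<p\le2$ the moment $F_p$ of a sliding window can be $(1\pm\varepsilon)$-approximated in $\tilde O(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n)$ bits. We give a short proof of a stronger bound. The cosine estimator is periodic, so old sketch counters need only be remembered modulo the scale at which they will be used. A snapshot reliable enough for a union bound over all intervals then costs no more than a timestamp. The same idea finds $\ell_p$ heavy hitters at all times in $O(\varepsilon^{-p}\log^2 n)$ bits.

## 1. Introduction

A stream $u_1,\dots,u_m\in[U]$ is fixed in advance, with $m,U\le n^{O(1)}$. Let $x(t)$ be the frequency vector of its first $t$ items. A query at time $t$ names a time $a<t$ and asks about the window vector $f=x(t)-x(a)$. The usual sliding window has $a=t-n$. The exponent $p$ is a constant, and $0<\varepsilon\le 1/2$. Space is counted in bits and includes all stored randomness.

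### Previous results

The model is due to Datar, Gionis, Indyk and Motwani [DGIM]. For estimating $F_p=\|f\|_p^p$ with $1<p\le2$, Braverman and Ostrovsky [BO] used $\tilde O(\varepsilon^{-2-p}\log^3n)$ bits, and Woodruff and Zhou [WZ] used $\tilde O(\varepsilon^{-2}\log^3n)$. The best bound we know of is the main theorem of Feng, Swartworth and Woodruff [FSW, Theorem 1.1]:

$$O\Big(\big(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n\log^4\tfrac1\varepsilon\big)\big(\log\tfrac1\varepsilon+(\log\log n)^2\big)\Big).$$

We know of no proof other than theirs. They also give a lower bound of $\Omega(\varepsilon^{-p}\log^2(\varepsilon U)+\varepsilon^{-2}\log(\varepsilon^{1/p}U))$ for $n\ge U$, which we neither use nor reprove.

For heavy hitters on one fixed window, [FSW, Theorem 1.2] achieves success probability $2/3$ in $O(\varepsilon^{-p}\log^2n\,(\log\frac1\varepsilon+\log\log n))$ bits. The lower bound is $\Omega(\varepsilon^{-p}\log^2n)$ [BGLWZ].

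### Results

**Theorem 1.** For $1\le p\le2$ there is an algorithm that answers any fixed query with a $(1\pm\varepsilon)$-approximation of $\|f\|_p^p$, with probability at least $2/3$. Its worst-case space is

$$O\big(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n\log^3\tfrac1\varepsilon\big).$$

This implies the main theorem of [FSW]. It removes the factor $\log\frac1\varepsilon+(\log\log n)^2$, and a further $\log\frac1\varepsilon$ from the second term. The proof occupies Sections 2–4. Section 5 strengthens their heavy-hitter theorem as well.

**Theorem 2.** For $0<p\le2$ there is an algorithm using $O(\varepsilon^{-p}\log^2n)$ bits such that, with probability at least $1-1/n$, the following holds for all queries simultaneously. It reports every $k$ with $f_k\ge\varepsilon\|f\|_p$, and no $k$ with $f_k\le\frac{\varepsilon}{12}\|f\|_p$.

### What is simpler

A sketch that is correct on all intervals has $\Theta(\log n)$ counters of $\Theta(\log n)$ bits. Copies at $\log n$ past times therefore cost $\log^3n$ bits.

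To avoid this cost, [FSW] give up the union bound over intervals. They build a "strong estimator" from a maximal inequality for stable processes. They then reanalyse smooth histograms and the difference-estimator hierarchy of [WZ] under this weaker guarantee. A rotating pool of random matrices controls the number of timestamps, and recursive randomized rounding compresses the sketches as they are merged.

We keep the union bound and make the copies cheap: each stores $O(1)$ bits per counter. None of the machinery above is then needed. The data structure consists of live counters and fixed-length queues, and a record is never merged or modified. We use only the stable distribution and the inequalities of Hoeffding and Chebyshev, together with Nisan's generator to store the random matrices.

Several ingredients are known:

- Stable sketches and their derandomization are due to Indyk [I].
- The cosine estimator is due to Kane, Nelson and Woodruff [KNW].
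- Periodic quantization of random projections appears in work on embeddings [BR].
- Keeping the last few ticks at each resolution follows Gibbons and Tirthapura [GT].
- Telescoping, with fewer samples for smaller differences, underlies [WZ] and multilevel Monte Carlo [G].

What is new is the use of modular snapshots for sliding windows, and the proofs and bounds that result.

## 2. Sketches and snapshots

If $\varepsilon^{-p}>m$ we can store the whole stream, so assume $1/\varepsilon\le n^{O(1)}$. Until Section 5 let $1\le p\le2$.

Put $\rho(a,b)=\|x(b)-x(a)\|_p$. This is a metric on times. Since frequencies only increase,

$$\rho(a,b)^p+\rho(b,c)^p\le\rho(a,c)^p\qquad(a\le b\le c).\tag{1}$$

In particular, shrinking an interval cannot increase $\rho$.

A *scale* is a power of two in $[n^{-K},n^K]$, where $K$ is a sufficiently large constant. There are $O(\log n)$ scales.

A *sketch* with matrix $A$ maintains a live counter $S_i(t)=\langle A_i,x(t)\rangle$ for each row $A_i$. At a given scale $L$, write

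$$c_i(a,t)=\cos\frac{S_i(t)-S_i(a)}{L}.$$

A standard $p$-stable variable is one with characteristic function $e^{-|s|^p}$. Call a matrix *ideal* if its entries are independent variables of this kind. For an ideal matrix, multiplying characteristic functions gives

$$\mathbb E\,c_i(a,t)=e^{-(\rho(a,t)/L)^p}.\tag{2}$$

> **Snapshots.** The *$(L,\gamma)$-snapshot* of row $i$ at time $a$ is $S_i(a)/L \bmod 2\pi$, stored to within $\gamma/2$. It takes $O(\log(1/\gamma))$ bits. At any later time $t$, the snapshot and the live counter let us compute $c_i(a,t)$ to within $\gamma$.

This holds deterministically, because cosine is $2\pi$-periodic and $1$-Lipschitz.

An ideal matrix cannot be stored. The following routine lemma replaces it, at the price of doubling error bounds.

**Lemma 1 (short seed).** Let $0<p\le 2$ and $M\ge\max(6,D,U)$, and let $Z$ be an ideal $D\times U$ matrix. There is a random $D\times U$ matrix $A$ with $O(\log M)$-bit fixed-point entries, computable in $O(\log^2M)$ space from an $O(\log^2M)$-bit seed, with the following property. Let

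$$X(A)=\sum_{i\le D}\big(\alpha_i\cos\langle A_i,v_i\rangle+\beta_i\cos\langle A_i,w_i\rangle\big),$$

where $\alpha_i,\beta_i\in[-1,1]$ and $v_i,w_i\in[-M,M]^U$ are fixed. Let $\mu=\mathbb EX(Z)$. Then for every $\lambda\ge1/M$,

$$\Pr[|X(A)-\mu|>2\lambda]\le\Pr[|X(Z)-\mu|>\lambda]+1/M.$$

*Proof.* By [CMS], a standard $p$-stable variable can be written as

$$\frac{\sin p\theta}{(\cos\theta)^{1/p}}\left(\frac{\cos((1-p)\theta)}{\ln(1/r)}\right)^{(1-p)/p},$$

with $(\theta,r)$ uniform in $(-\frac\pi2,\frac\pi2)\times(0,1)$. At distance at least $M^{-5}$ from the boundary, this function and its gradient are bounded by $M^{O(1)}$. Round its input and output to $O(\log M)$ bits, and output $0$ near the boundary. This changes an entry by at most $M^{-5}$, except with probability $M^{-4}$. The rounded matrix $Z'$ therefore satisfies $|X(Z')-X(Z)|\le2M^{-2}$, except with probability $M^{-2}$.

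Consider a read-once branching program that reads the random bits of $Z'$ row by row. It remembers the current entry, two partial inner products and a running sum, each to $O(\log M)$ bits. It thereby computes $X$ to within $M^{-2}$, and accepts if the result is more than $3\lambda/2$ from $\mu$. Its width and length are $M^{O(1)}$.

Nisan's generator [N] fools all read-once branching programs of width and length at most $W$, with error $1/W$. Its seed length and workspace are $O(\log^2W)$. Take a large enough $W=M^{O(1)}$, and build $A$ like $Z'$ but from the generator's bits.

If $|X(A)-\mu|>2\lambda$, the program accepts $A$. The acceptance probabilities for $A$ and $Z'$ differ by at most $M^{-2}$. If it accepts $Z'$, then $|X(Z)-\mu|>3\lambda/2-3M^{-2}\ge\lambda$, outside an event of probability $M^{-2}$. ∎

We use two independent sketches, a *coarse* one and a *fine* one. Both matrices come from Lemma 1, with $M$ a sufficiently large polynomial in $n$. Each seed takes $O(\log^2n)$ bits. Each live counter is maintained exactly in $O(\log n)$ bits.

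## 3. The coarse sketch

### A test that is correct on all intervals

The coarse sketch has $R=O(\log n)$ rows. For an ideal matrix, Hoeffding's inequality shows that the average of the $c_i(a,t)$ is within $0.04$ of (2), except with probability $e^{-\Omega(R)}$. Apply Lemma 1 and a union bound. With probability at least $1-\frac1{10n}$,

$$\Big|\frac1R\sum_{i\le R}c_i(a,t)-e^{-(\rho(a,t)/L)^p}\Big|\le0.08\quad\text{for all times }a\le t\text{ and all scales }L.$$

Call this event $\mathcal E$. The rest of this section is deterministic.

A *coarse snapshot at scale $L$* consists of the $(L,0.02)$-snapshots of all $R$ rows. It takes only $O(\log n)$ bits. Given such a snapshot from time $a$, we can compute the average above at the current time $t$. Say that $a$ is *$L$-near* if the computed value is at least $1/4$.

On $\mathcal E$ the total error is at most $0.1$. Since $e^{-1}-0.1>1/4>e^{-2}+0.1$,

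$$\rho(a,t)\le L\quad\Longrightarrow\quad a\text{ is }L\text{-near}\quad\Longrightarrow\quad\rho(a,t)<2L.\tag{3}$$

### Clocks

For each scale $\Delta$ we run a *clock*. It ticks at time $0$, and it keeps a coarse snapshot at scale $\Delta$ of its latest tick. After each update, it ticks again if that tick is not $\Delta$-near. Let $a_\Delta$ denote its last tick at or before time $a$.

**Lemma 2.** On $\mathcal E$, for all $a\le t$ and all scales $\Delta$:

1. $\rho(a_\Delta,a)<2\Delta$.
2. At time $t$, the tick $a_\Delta$ is among the last $2+(\rho(a,t)/\Delta)^p$ ticks of clock $\Delta$.

*Proof.* Either $a_\Delta=a$, or $a_\Delta$ was $\Delta$-near at time $a$. So (3) gives the first claim.

By (3), consecutive ticks are at distance more than $\Delta$. If $k$ ticks lie in $(a,t]$, then (1) gives $(k-1)\Delta^p\le\rho(a,t)^p$. The tick $a_\Delta$ is the $(k+1)$-st most recent. ∎

Suppose a queue holds the most recent ticks of clock $\Delta$, with their times. Then it contains $a_\Delta$ exactly when it contains a time at most $a$, and $a_\Delta$ is the largest such time.

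### Finding the scale of a window

For each scale $L\ge1$, keep the last six ticks of clock $L/4$. Store each with its time and a coarse snapshot at scale $L$. For a query $(a,t)$, say that $L$ *passes* if $a_{L/4}$ is in this queue and is $L$-near.

**Lemma 3.** On $\mathcal E$, some scale passes, and the least passing scale $L$ satisfies

$$L/4<\rho(a,t)\le\rho(a_{L/4},t)<2L.$$

*Proof.* Every scale $L$ with $\rho(a,t)\le L/2$ passes. Indeed, by Lemma 2 the tick $a_{L/4}$ is among the last $2+2^p\le6$, and $\rho(a_{L/4},t)\le L/2+L/2$, so (3) applies. In particular the largest scale passes.

Let $L$ be the least passing scale. Either $L=1\le\rho(a,t)$, or $L/2$ fails and hence $\rho(a,t)>L/4$. The upper bound follows from (3). ∎

This section stores $O(1)$ records of $O(\log n)$ bits per scale, plus $R$ live counters and one seed. The total is $O(\log^2n)$ bits.

## 4. The fine sketch: proof of Theorem 1

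We approach the start of the window through finer and finer clocks. A finer clock has more ticks to store. Its correction to the estimate has proportionally smaller variance, so each of its ticks needs fewer rows.

Set

$$\eta=2^{-14}\varepsilon,\qquad h=\lceil\log_2(1/\eta)\rceil,\qquad d=320(h+1)/\eta^2.$$

The rows of the fine sketch form disjoint groups $I_0,\dots,I_h$ with $|I_\ell|=\lceil d/2^{p\ell}\rceil$. Since $d\ge 2^{ph}$, we have $|I_\ell|\le2d/2^{p\ell}$. Put $I_{h+1}=\emptyset$.

**What is stored.** For each scale $L\ge1$ and each level $0\le\ell\le h$, keep a queue of the last $\lceil6\cdot2^{p\ell}\rceil$ ticks of clock $L/2^\ell$. With each tick, store its time and the $(L,\frac{\eta}{2h+1})$-snapshots of the rows in $I_\ell\cup I_{\ell+1}$.

**Answering a query.** Let $L$ be the least passing scale, and let $\tau_\ell=a_{L/2^\ell}$. With $c_i$ now referring to the fine sketch at scale $L$, define

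$$Y=\frac1{|I_0|}\sum_{i\in I_0}c_i(\tau_0,t)+\sum_{\ell=1}^h\frac1{|I_\ell|}\sum_{i\in I_\ell}\big(c_i(\tau_\ell,t)-c_i(\tau_{\ell-1},t)\big).$$

Evaluate this expression from the snapshots, call the result $\hat Y$, and output

$$\hat F=-L^p\ln\hat Y.$$

If any step is undefined, output $0$.

**Space.** A queue at level $\ell$ takes $O(2^{p\ell}\log n+d\log\frac1\varepsilon)$ bits. Summing over levels and scales gives

$$O\big((2^{ph}\log n+hd\log\tfrac1\varepsilon)\log n\big)=O\big(\varepsilon^{-p}\log^2n+\varepsilon^{-2}\log n\log^3\tfrac1\varepsilon\big).$$

The $O(d)$ live counters, the seed and the structures of Section 3 fit within this bound.

**Correctness.** Fix a coarse seed for which $\mathcal E$ holds. This fixes $L$ and all the $\tau_\ell$, while the fine matrix remains random.

By Lemma 3, $\rho(a,t)<2L$. By Lemma 2, $\tau_\ell$ is then among the last $2+2^{p(\ell+1)}\le6\cdot2^{p\ell}$ ticks of its clock. So all the required snapshots are available. As $Y$ is a signed sum of $2h+1$ averages of cosines,

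$$|\hat Y-Y|\le\eta.\tag{4}$$

We next compute the mean $\mu$ and the variance of $Y$ for an ideal matrix. Write $F=\rho(a,t)^p$ for the true moment.

*Mean.* By (2), the expectations telescope to $\mu=e^{-(\rho(\tau_h,t)/L)^p}$. Lemma 2 gives $|\rho(\tau_h,t)-\rho(a,t)|<2L/2^h\le2\eta L$. The function $e^{-z^p}$ is $2$-Lipschitz on $z\ge0$, so

$$|\mu-e^{-F/L^p}|\le4\eta.\tag{5}$$

*Variance.* The interval between $\tau_{\ell-1}$ and $\tau_\ell$ lies inside $[\tau_{\ell-1},a]$ or $[\tau_\ell,a]$. Hence $\rho(\tau_{\ell-1},\tau_\ell)<4L/2^\ell$ by Lemma 2. For any angles $\alpha,\beta$,

$$(\cos\alpha-\cos\beta)^2\le(\cos\alpha-\cos\beta)^2+(\sin\alpha-\sin\beta)^2=2-2\cos(\alpha-\beta).$$

Combining this with (2) and $1-e^{-z}\le z$ gives

$$\mathbb E\big(c_i(\tau_\ell,t)-c_i(\tau_{\ell-1},t)\big)^2\le2\big(\rho(\tau_{\ell-1},\tau_\ell)/L\big)^p\le32\cdot2^{-p\ell}.$$

So the average over $I_\ell$ has variance at most $32/d$. The same holds for $I_0$, since $|c_i|\le1$. The groups are independent, so

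$$\operatorname{Var}Y\le32(h+1)/d=\eta^2/10.$$

*Conclusion.* By Chebyshev's inequality and Lemma 1, the actual fine sketch satisfies $|Y-\mu|\le2\eta$, except with probability $1/10+1/M\le1/5$. In that case (4) and (5) give

$$|\hat Y-e^{-F/L^p}|\le7\eta.$$

By Lemma 3, $1/16<F/L^p<4$. So both $\hat Y$ and $e^{-F/L^p}$ lie in $[e^{-4}/2,\infty)$, where the logarithm is $2e^4$-Lipschitz. Therefore

$$|\hat F-F|\le14e^4\eta L^p\le224e^4\eta F<\tfrac34\varepsilon F.$$

The remaining slack covers rounding the output. Including the failure of $\mathcal E$, the error probability is at most $1/10+1/5<1/3$. This proves Theorem 1. ∎

## 5. Heavy hitters: proof of Theorem 2

As in [BGLWZ], we detect a frequent item early and then count it approximately. For the detection we apply modular snapshots to CountSketch [CCF].

**Section 3 for $p<1$.** Now $\rho^p$ satisfies the triangle inequality, and (1) holds with exponent $1$ by the reverse Minkowski inequality. Make three changes.

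- In the test, put the threshold midway between $e^{-1}$ and $e^{-2^p}$, and make the total error less than half their difference. This preserves (3).
- In the second claim of Lemma 2, replace the exponent $p$ by $1$.
- In Lemma 3, keep the last $2+1/(2c)$ ticks of clock $cL$, where $c$ is a fixed power of two with $(2c)^p+2^{-p}\le1$.

The proofs are otherwise unchanged. So for every $0<p\le2$ we store $O(\log n)$ pairs $(L,\tau)$ of a scale and a tick. On $\mathcal E$, each query selects a stored pair with $\tau\le a$ and

$$L/4<\rho(a,t)\le\rho(\tau,t)<2L.\tag{6}$$

**CountSketch.** Let $\kappa=\varepsilon/240$, and let $B$ be the least power of two that is at least $8\kappa^{-p}$. A *table* has a pairwise independent hash function $g:[U]\to[B]$ and, independently, pairwise independent signs $\sigma(j)$. It maintains the $B$ counters $\sum_{g(j)=b}\sigma(j)x_j(t)$. Let $T_k(t)$ be $\sigma(k)$ times counter $g(k)$.

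Fix $\tau<t$, and put $y=x(t)-x(\tau)$ and $\theta=\kappa\|y\|_p$. At most $\kappa^{-p}$ coordinates of $y$ exceed $\theta$, so $k$ collides with one of them with probability at most $1/8$. The squares of the remaining coordinates sum to at most $\theta^{2-p}\|y\|_p^p=\kappa^{-p}\theta^2$. By Chebyshev's inequality, their collisions with $k$ contribute more than $\theta$ with probability at most $1/8$. So with probability at least $3/4$,

$$|T_k(t)-T_k(\tau)-y_k|\le\kappa\rho(\tau,t).\tag{7}$$

Keep $O(\log n)$ independent tables. With probability at least $1-\frac1{2n}$, for every $k,\tau,t$ a strict majority of them satisfy (7). Assume this event and $\mathcal E$.

**Lists.** For each stored pair $(L,\tau)$ put $\delta=\varepsilon L/120$. At time $\tau$, record every table counter modulo $12\delta$, to within $\delta$. This takes $O(1)$ bits per counter. At any later time $t$ it gives $T_k(t)-T_k(\tau)$ modulo $12\delta$, to within $\delta$.

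At time $\tau$ also start an empty list, capped at $\kappa^{-p}$ items. When an unlisted item $k$ arrives, add it if either

- $\delta<1$, or
- a strict majority of the tables give a value more than $3\delta$ from every multiple of $12\delta$.

Starting with that arrival, *mark* every $s$-th occurrence of $k$, where $s=\lceil\delta\rceil$. Keep the times of its last $22$ marks.

Each pair uses $O(\varepsilon^{-p}\log n)$ bits. Including the live tables, the total space is $O(\varepsilon^{-p}\log^2n)$.

**Answering a query.** Use the pair from (6). If $\delta<1$, every item qualifies for the list on its first arrival, when its count already exceeds $\delta$.

Suppose $\delta\ge1$. At all times up to $t$, the error in (7) is at most $2\kappa L=\delta$. So a majority of the tables give the count of $k$ since $\tau$ to within $2\delta$, modulo $12\delta$. An item with count at most $\delta$ therefore does not qualify. An item with count $\lfloor5\delta\rfloor+1\in(5\delta,6\delta]$ does qualify, since a majority of its values lie in $(3\delta,8\delta]$.

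In both cases only items with count above $\delta$ qualify. There are fewer than $(2L/\delta)^p=\kappa^{-p}$ of these, so the cap never excludes one. Also, at most $5\delta$ occurrences of any item are missed before it is listed.

Let $N_k$ be the number of marks of $k$ in $(a,t]$, with $N_k=0$ for unlisted items. Since $s-1<\delta$,

$$f_k-6\delta\le sN_k\le f_k+\delta.$$

Report $k$ if $sN_k\ge22\delta$. The last $22$ marks suffice to decide this, because $s\ge\delta$.

By (6), an item with $f_k\ge\varepsilon\|f\|_p$ has $f_k>30\delta$, so it is reported. An item with $f_k\le\frac\varepsilon{12}\|f\|_p$ has $f_k<20\delta$, so it is not. ∎
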